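\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\hr}{{\mathsf h}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ot}{\otimes}
\newcommand{\dq}{\operatorname{dim}_q}
\newcommand{\Cas}{\operatorname{Cas}}
\newcommand{\kp}{{\mathfrak p}}

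\numberwithin{equation}{section}

\begin{document}

\title[Divergence of Fourier truncations]
{Divergence of Fourier truncations \\ for Dirac operators on \\
$q$-deformed compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 58B32; Secondary 46L87, 58B34, 17B37}
\keywords{truncation, compact quantum group, Dirac operator,
quantum metric, Connes distance, almost orthogonality}

\begin{abstract}
Let $G_q$, $0<q<1$, be the $q$-deformation of a compact semisimple Lie
group. We prove that the Dirac operator of Neshveyev and Tuset never makes
$G_q$ a compact quantum metric space: the counit and the Haar state are at
infinite distance for Connes' metric. The same holds for every spectral
triple on $G_q$ which is equivariant for left and right translations and
whose spinor bundle has finite rank. The diameters of the Fourier
truncations, and of the spectral truncations, grow at least logarithmically.
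For $SU_q(2)$ we show that the estimate behind this rate is sharp.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A spectral triple $(\cA,\cH,D)$ determines a seminorm $L(a)=\|[D,a]\|$, and
hence a distance between the states of $\cA$ \cite{Cn}. When this distance
gives the weak-$*$ topology, $L$ is called a Lip-norm and $(\cA,L)$ a compact
quantum metric space \cite{R1,R2}. Such a seminorm is the starting point of
much recent work on approximation by finite-dimensional operator systems
\cite{CvS,R3,Lei}. In particular, Rieffel proved in \cite{R3} that the
Fourier truncations of a coamenable compact matrix quantum group converge to
it for quantum Gromov-Hausdorff distance, provided that its Lip-norm is
suitably invariant. Invariant Lip-norms exist by the work of Li \cite{Li},
but they need not be related to any differential geometry. Question 4.4 of
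\cite{R3} asks, in its strongest form, when a bi-invariant Lip-norm can be
obtained from a spectral triple.

The main test case is the $q$-deformation $G_q$ of a compact semisimple Lie
group $G$, because it has a distinguished spectral triple. This was
constructed for $SU_q(2)$ by D\k{a}browski, Landi, Sitarz, van Suijlekom and
V\'arilly \cite{DLSSV}, and in general by Neshveyev and Tuset \cite{NT1}. Its
Dirac operator commutes with left and right translations, has the same
spectrum as the Dirac operator of $G$, and represents the same
$K$-homology class \cite{NT2}. For $q=1$ it gives the Riemannian distance.
Kaad and Kyed point out in the introduction of \cite{KK} that for $q<1$ it
was not known whether this operator gives a Lip-norm, even for $SU_q(2)$.

The positive results in the literature concern other seminorms. They use
twisted commutators on $SU_q(2)$ and on quantum spheres \cite{KK,Ka}, Dirac
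operators which are defined only on the Podle\'s sphere or on quantum
projective spaces \cite{AK,MK}, or seminorms of Sobolev type \cite{BVZ}. In
the negative direction, Klisse \cite{Kl} recently found finitely generated
groups whose word-length spectral triples do not give Lip-norms.

In this paper we settle the question for every $G$ and every $q<1$. The
answer is negative, and the obstruction lies in the symmetry of the operator
and not in the particular way that it is constructed.

\begin{theorem}
(Informal version of Theorem \ref{main} and Corollary \ref{corspec})
Let $G$ be a non-trivial compact connected semisimple Lie group and let
$0<q<1$. Consider a spectral triple for $G_q$ on the sections of a
bi-equivariant vector bundle of finite rank, whose Dirac operator $D$
commutes with left and right translations. Then the Connes distance between
the counit and the Haar state is infinite. Neither $D$ nor any bounded
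perturbation of $D$ gives a Lip-norm. The diameters of the $n$-th Fourier
truncation and of the spectral truncation at level $n$ are at least a
positive constant times $\log n$ for large $n$.
\end{theorem}

So among spectral triples of this geometric kind, a Lip-norm is obtained from
one of them only when $q=1$. We will also allow bundles of infinite rank, as
long as only finitely many irreducible representations occur in the fibre.
Our theorem says nothing about operators which violate this last condition,
or which are equivariant on only one side.

Here is the idea of the proof. Let $z$ be the diagonal matrix coefficient
belonging to a lowest weight vector, and let $p_m=z^mz^{*m}$. The counit
takes the value $1$ on $p_m$, while the Haar state of $p_m$ is exponentially
small. The Leibniz rule gives $\|[D,p_m]\|=O(m)$. For $q<1$ the element $z$
behaves much like a unilateral shift, and we show that $[D,p_m]$ is
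concentrated near the $m$-th step of this shift. The commutators are
therefore almost orthogonal, so the sums $\sum_{m\le N}p_m/m$ have uniformly
bounded commutators although they diverge at the counit. This is reminiscent
of the theorem of Coifman, Rochberg and Weiss \cite{CRW}, by which the
unbounded function $\log|x|$ has bounded commutators with singular integrals.

The commutation relations in parts (1) and (2) of Lemma \ref{lemrel} are of
the kind introduced by Soibelman; see \cite{KoS}. Quantum traces of
projections onto highest components, which we use in Section \ref{secloc},
also play a role in the study of Poisson boundaries \cite{INT,To}. In Section
\ref{secex} we apply the theorem to the operators of Neshveyev and Tuset, to
word-length operators and to quantum flag manifolds, and we prove a matching
upper bound for $SU_q(2)$.

%%%%%%%%%%%%%%%%%%%

\section{Preliminaries about $q$-deformations}
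\label{secprelim}

This section fixes our conventions and lists the standard facts that will be
used. Proofs can be found in \cite{KS} and in chapters 1 and 2 of \cite{NT3}.
Inner products are linear in the second variable.

Fix $0<q<1$ and a non-trivial compact connected semisimple Lie group $G$. Let
$\alpha_1,\dots,\alpha_r$ be its simple roots, $Q_+$ the set of their
non-negative integer combinations, and $\rho$ half the sum of the positive
roots. We use an invariant inner product on the weights for which each
$(\alpha_j,\alpha_j)$ is an even integer. For $\beta\in Q_+$ we set
$|\beta|=(\rho,\beta)$. We write $q^{\la}$ for the operator which multiplies
vectors of weight $\mu$ by $q^{(\la,\mu)}$.

The quantized enveloping algebra has generators $E_j$, $F_j=E_j^*$ and
$K_j^{\pm1}$, where $K_j=q^{\alpha_j/2}$. They act on tensor products by
\begin{equation}
\label{eqcop}
E_j\ot K_j^{-1}+K_j\ot E_j,\qquad F_j\ot K_j^{-1}+K_j\ot F_j,\qquad
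K_j^{\pm1}\ot K_j^{\pm1}.
\end{equation}
These are the conventions of \cite{NT3}, with the generators rescaled. A
``module'' is a finite-dimensional unitary module which is the sum of its
integral weight spaces. It is a ``$G$-module'' if its weights are characters
of the maximal torus of $G$. The irreducible module with highest weight $\la$
is denoted by $V_\la$. Its quantum dimension is
\begin{equation}
\label{eqdim}
\dq\la=q^{-2(\rho,\la)}\kappa(\la),\qquad
\kappa(\la)=\prod_{\alpha>0}
\frac{1-q^{2(\la+\rho,\alpha)}}{1-q^{2(\rho,\alpha)}} .
\end{equation}
For dominant $\la,\la'$ we have
$1\le\kappa(\la)\le\kappa(\la+\la')\le\kappa_\infty$, where
$\kappa_\infty$ is a finite constant because $q<1$.

The irreducible components of $V_{\la'}\ot V_\la$ have highest weights
$\nu=\la+\la'-\beta$ with $\beta\in Q_+$, and $\nu-\la$ is a weight of
$V_{\la'}$. The multiplicity of $V_\nu$ is at most the Kostant partition
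function $\kp(\beta)$, which grows polynomially. The component with $\beta=0$
has multiplicity one, and is called the Cartan component.

Let $W$ be a module, and let $\{e_k\}$ be an orthonormal basis of $W$
consisting of vectors with weights $\mu_k$. If $P$ is the projection onto the
$V_\nu$-isotypic component of $W\ot V_\la$, and $m$ is the multiplicity of
$V_\nu$ there, then the partial quantum trace of $P$ is a scalar:
\begin{equation}
\label{eqtrace}
\sum_k q^{2(\rho,\mu_k)}\,(e_k^*\ot1)P(e_k\ot1)=m\,\frac{\dq\nu}{\dq\la}.
\end{equation}
Here $e\ot 1$ is the operator $\eta\mapsto e\ot\eta$, and $e^*\ot 1$ is its
adjoint.

For $w,w'\in W$ let $u^W_{w,w'}$ be the matrix coefficient
$X\mapsto\langle w,Xw'\rangle$. We call $w$ its left vector and $w'$ its
right vector. The coefficients of the $G$-modules span a Hopf $*$-algebra
$\cA_c$, in which
\[
u^W_{w,w'}\,u^{W'}_{v,v'}=u^{W\ot W'}_{w\ot v,\,w'\ot v'} .
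\]
The adjoint of a coefficient of $W$ is a coefficient of the conjugate module
$\overline W$. The completion $\cA=C(G_q)$ of $\cA_c$ is a coamenable compact
quantum group. Thus its Haar state $\hr$ is faithful and its counit $\ep$ is
a state.

For a $G$-module $W$ the elements $u_{kl}=u^W_{e_k,e_l}$ form a unitary
matrix $u^W\in B(W)\ot\cA_c$, and
\begin{equation}
\label{equnit}
\sum_k u_{kl}^*u_{kl}=1,\qquad
\sum_k q^{2(\rho,\mu_l-\mu_k)}u_{kl}u_{kl}^*=1 .
\end{equation}
If $W=V_\la$ then
\begin{equation}
\label{eqorth}
\hr(u_{kl}^*u_{kl})=\frac{q^{2(\rho,\mu_k)}}{\dq\la},\qquad
\hr(u_{kl}u_{kl}^*)=\frac{q^{-2(\rho,\mu_l)}}{\dq\la}.
\end{equation}
The orthogonality relations identify $L^2(\cA,\hr)$ with
$\bigoplus_\la\overline V_\la\ot V_\la$, the sum being over the irreducible
$G$-modules, by means of
\begin{equation}
\label{eqpw}
\bar\phi\ot\eta\ \longmapsto\ (\dq\la)^{1/2}\,u^{V_\la}_{q^{-\rho}\phi,\,\eta}.
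\end{equation}

Finally we need the $R$-matrix. Our $R$ is the element $\mathcal R_{21}^{-1}$
of \cite{NT3}. It gives invertible operators $R_{W,X}$ on $W\ot X$, natural in
the modules $W$ and $X$, with the following properties.
\begin{enumerate}
\item[(R1)] $R_{W,X}$ followed by the flip is an intertwiner from $W\ot X$ to
$X\ot W$.
\item[(R2)] $R_{W,X\ot X'}=(R_{W,X'})_{13}(R_{W,X})_{12}$.
\item[(R3)] If $w$ has weight $\mu$, and $v$ has weight $\mu'$ and is killed
by all the $F_j$, then $R(w\ot v)=q^{-(\mu,\mu')}w\ot v$.
\item[(R4)] On a component $V_\nu$ of $V_{\la'}\ot V_\la$ the operator $R^*R$
is the scalar $q^{\Cas(\la)+\Cas(\la')-\Cas(\nu)}$, where
$\Cas(\la)=(\la,\la+2\rho)$.
\end{enumerate}
The scalar in (R4) is largest on the Cartan component. So if $P$ is the
projection onto that component, then
\begin{equation}
\label{eqR}
q^{-(\la',\la)}\|P\zeta\|\le\|R\zeta\|\le q^{-(\la',\la)}\|\zeta\|
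\qquad(\zeta\in V_{\la'}\ot V_\la).
\end{equation}

%%%%%%%%%%%%%%%%%%%

\section{Preliminaries about Dirac operators}
\label{secdirac}

By a \emph{spin space} we mean a finite direct sum
$\cS=\bigoplus_\sigma V_\sigma\ot\cK_\sigma$, where the $\cK_\sigma$ are
non-zero Hilbert spaces on which the action is trivial. Any non-zero module
is a spin space. We set
\[
\cH=L^2(\cA,\hr)\ot\cS=\bigoplus_\la\cH_\la,\qquad
\cH_\la=\overline V_\la\ot V_\la\ot\cS,
\]
and we let $\cA$ act on $\cH$ by left multiplication on the first factor.
Left translations act on $\overline V_\la$, and right translations act on the
tensor product $V_\la\ot\cS$.

\begin{definition}
\label{defdirac}
A \emph{bi-equivariant Dirac operator of bounded spin} on $G_q$ is a
self-adjoint operator $D$ on such a space $\cH$ with the following
properties.
\begin{enumerate}
\item $D=\bigoplus_\la1\ot D_\la$, where $D_\la$ is a self-adjoint operator on
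$V_\la\ot\cS$ whose spectral projections are intertwiners.
\item Each $a\in\cA_c$ preserves the domain of $D$, and $[D,a]$ extends to a
bounded operator $\delta(a)$.
\end{enumerate}
We then set $L(a)=\|\delta(a)\|$ for $a\in\cA_c$.
\end{definition}

We do not require $D$ to have compact resolvent. The map $\delta$ is a
derivation, and $\delta(a^*)=-\delta(a)^*$. We apply it to matrices over
$\cA_c$ entry by entry.

For an operator system $\cC\subseteq\cA_c$ and states $\mu,\nu$ of $\cC$ we
set
\[
d_\cC(\mu,\nu)=\sup\{|\mu(a)-\nu(a)|:a\in\cC,\ L(a)\le1\}.
\]
If $L$, or an extension of $L$ to a larger domain, is a Lip-norm, then
$d_{\cA_c}$ is bounded and the set
\begin{equation}
\label{eqball}
\{a\in\cA_c:\|a\|\le1,\ L(a)\le1\}
\end{equation}
is totally bounded in norm; see theorem 1.9 of \cite{R1}. To define the
Fourier truncations of \cite{R3}, fix a self-conjugate $G$-module which
contains the trivial module and whose coefficients generate $\cA_c$. Then
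$\cA_n$ is the span of the products of $n$ of these coefficients.

We will need to know how multiplication looks in the coordinates
\eqref{eqpw}. Let $W$ be a $G$-module. We identify $W\ot\cH_\la$ with
$\overline V_\la\ot(W\ot V_\la\ot\cS)$. Choose isometric intertwiners
$T:V_\nu\to W\ot V_\la$ whose ranges form an orthogonal decomposition of
$W\ot V_\la$; here $\nu$ depends on $T$. Let $w\in W$ have weight $\mu$. Then
for $\phi\in V_\la$ and $\zeta\in W\ot V_\la\ot\cS$,
\begin{equation}
\label{eqmult}
(w^*\ot1)u^W(\bar\phi\ot\zeta)
=q^{(\rho,\mu)}\sum_T\Big(\frac{\dq\la}{\dq\nu}\Big)^{1/2}\,
\overline{T^*(w\ot\phi)}\ot(T^*\ot1)\zeta ,
\end{equation}
where the term for $T$ lies in $\cH_\nu$. This follows from the product
formula for coefficients and from \eqref{eqpw}, because
$w\ot q^{-\rho}\phi=q^{(\rho,\mu)}q^{-\rho}(w\ot\phi)$.

A bounded operator $c$ on $W\ot\cH$ will be called \emph{invariant} if
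$c=\bigoplus_\la1_{\overline V_\la}\ot c_\la$, where each $c_\la$ is an
intertwiner of $W\ot V_\la\ot\cS$ with itself. The invariant operators form a
von Neumann algebra.

\begin{lemma}
\label{lemcoc}
For every $G$-module $W$ the operator $(u^W)^*\delta(u^W)$ is invariant.
\end{lemma}

\begin{proof}
Write $u=u^W$, and write $D$ for $1_W\ot D$. By \eqref{eqmult} the operator
$u^*e^{itD}u$ acts on $W\ot\cH_\la$ as
\[
1_{\overline V_\la}\ot\sum_T(T\ot1)e^{itD_\nu}(T^*\ot1).
\]
So it is invariant, and therefore so is $u^*e^{itD}ue^{-itD}$. The derivative
of the latter at $t=0$, in the weak operator topology, is $iu^*\delta(u)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{The test elements}
\label{sectest}

From now on $D$ is as in Definition \ref{defdirac}. Fix a simple root
$\alpha_i$. Let $\om$ be a positive integer multiple of the corresponding
fundamental weight which is a character of the maximal torus of $G$, and set
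\[
\tau=q^{(\om,\alpha_i)}<1 .
\]
The letter $C$ will denote positive constants, which may change from line to
line. They depend only on $G$, $q$, $\om$ and the finite set of $\sigma$'s
which occur in $\cS$.

Let $V$ be the irreducible module with \emph{lowest} weight $-\om$, and let
$\La$ be its highest weight. Then $(\La,\La)=(\om,\om)$ and
$(\rho,\La)=(\rho,\om)$. Choose an orthonormal basis $v_0,v_1,\dots$ of $V$
consisting of vectors with weights $\mu_k$, where $\mu_0=-\om$. The
\emph{level} of $v_k$ is the coefficient $a_k$ of $\alpha_i$ in $\mu_k+\om$.
Since $E_jv_0=0$ for $j\ne i$, we have $a_k\ge1$ for $k\ne0$. Levels in
$V\ot V$ are defined by adding the levels of the two factors.

Let $W_n\cong V_{n\La}$ be the submodule of $V^{\ot n}$ generated by its
lowest weight vector $w_n=v_0^{\ot n}$. Since
$q^{(\mu_k,\om)}=q^{-(\om,\om)}\tau^{a_k}$, property (R3) gives
\begin{equation}
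\label{eqscale}
R(v_k\ot w_n)=q^{-n(\om,\om)}\tau^{na_k}\,v_k\ot w_n .
\end{equation}

We write $u=u^V$, and we fix $M>0$ with $\|\delta(u)\|\le M$. Set
\[
z=u_{00},\qquad y_k=u_{k0}\ \ (k\ne0),\qquad
x=1-z^*z,\qquad g=1-zz^* .
\]
Our test elements are the positive contractions
\[
p_m=z^mz^{*m}.
\]
Note that $z^n=u^{W_n}_{w_n,w_n}$. So by \eqref{eqdim} and \eqref{eqorth},
\begin{equation}
\label{eqvalues}
\ep(p_m)=1,\qquad\hr(p_m)\le q^{4m(\rho,\om)},\qquad
\hr(z^{*n}z^n)\ge\kappa_\infty^{-1}.
\end{equation}

\begin{lemma}
\label{lemrel}
The following hold, with all indices different from $0$.
\begin{enumerate}
\item $y_kz=\tau^{a_k}zy_k$.
\item $x=\sum_ky_k^*y_k$ and $g=\sum_kq^{-2(\rho,\mu_k+\om)}y_ky_k^*$.
Moreover $g$ is a linear combination of the products $y_k^*y_l$.
Consequently $y_ky_k^*\le g\le Cx$.
\item If $a_k\ge2$, then $zy_k$ is a linear combination of the products
$y_jy_l$ for which $a_j+a_l=a_k$.
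\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection of $V\ot V$ onto $W_2$. A coefficient of $V\ot V$
with right vector $w_2$ depends only on the image under $\Pi$ of its left
vector.

(1) Let $B$ be $q^{(\om,\om)}R_{V,V}$ followed by the flip. It is an
intertwiner which fixes $w_2$. Since $W_2$ has multiplicity one, $\Pi B=\Pi$.
By \eqref{eqscale} we have $B(v_k\ot v_0)=\tau^{a_k}v_0\ot v_k$, so
\begin{equation}
\label{eqflip}
\Pi(v_k\ot v_0)=\tau^{a_k}\Pi(v_0\ot v_k).
\end{equation}
This is the desired relation.

(2) The two formulas are \eqref{equnit}. In the rest of this paragraph we
allow the index $0$. The products $u_{k0}^*u_{l0}$ span the coefficients of
$\overline V\ot V$ with right vector $\bar v_0\ot v_0$. The products
$u_{k0}u_{l0}^*$ span the coefficients of $V\ot\overline V$ with right vector
$v_0\ot\bar v_0$. By (R1) and (R3) an invertible intertwiner carries the
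first of these vectors to a multiple of the second, so the two spans are
equal. Thus $g$ is a linear combination of the $u_{k0}^*u_{l0}$. Since $g$
has a left vector of weight $0$, we may discard all terms except those with
$\mu_k=\mu_l$. In the remaining terms either $k=l=0$ or both indices are
non-zero. The coefficient of $u_{00}^*u_{00}$ is then $\ep(g)=0$.

(3) Let $\ell\ge2$. Let $\cN$ be the space of vectors of level $\ell$ in
$W_2$ which lie in $v_0\ot V+V\ot v_0$. By \eqref{eqflip}, each $w\in\cN$ has
the form
\[
w=v_0\ot v+\tau^\ell\,v\ot v_0
\]
with $v$ of level $\ell$. For $j\ne i$ we have $K_jv_0=v_0$, so
\eqref{eqcop} shows that $F_jw\in\cN$. Since $K_iv_0=\tau^{-1/2}v_0$, we also
have
\[
F_iw=\tau^{-1/2}\big(v_0\ot F_iv+\tau^{\ell+1}F_iv\ot v_0\big).
\]
This vector lies in $W_2$ and has level $\ell-1\ge1$. If $F_iv\ne0$, then
\eqref{eqflip} forces $\tau^{\ell+1}=\tau^{\ell-1}$, which is false. So
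$F_iw=0$.

Thus $\cN$ is invariant under all the $F_j$. It does not contain the lowest
weight vector of the irreducible module $W_2$, so $\cN=0$. It follows that
the vectors $\Pi(v_j\ot v_l)$ with $j,l\ne0$ and $a_j+a_l=\ell$ span the part
of $W_2$ of level $\ell$. For $\ell=a_k$ this part contains
$\Pi(v_0\ot v_k)$.
\end{proof}

The next lemma shows that $1-p_m$ is small wherever $x$ is much smaller than
$\tau^{2m}$. The exact exponent is essential for us, and it is for this that
we need part (3) above.

\begin{lemma}
\label{lemdom}
For every $m\ge0$ we have $1-p_m\le C\tau^{-2m}x$.
\end{lemma}

\begin{proof}
Let $\cI=\sum_{a_l=1}y_l\cA_c$. By Lemma \ref{lemrel}(1), $z\cI\subseteq\cI$.
Induction on $a_k$, using Lemma \ref{lemrel}(3), shows that
$z^{a_k-1}y_k\in\cI$. So if $\ell$ is the largest level in $V$, we can write
$z^\ell y_k=\sum_{a_l=1}y_lb_{kl}$ with $b_{kl}\in\cA_c$. For $j\ge\ell$ this
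gives
\[
z^jy_k=\tau^{\ell-j}\sum_{a_l=1}y_l\,z^{j-\ell}b_{kl},
\]
and hence $(z^jy_k)(z^jy_k)^*\le C\tau^{-2j}g$. The same inequality holds for
the finitely many $j<\ell$, because $z^jy_k=\tau^{-ja_k}y_kz^j$. By Lemma
\ref{lemrel}(2) we conclude that $z^jgz^{*j}\le C\tau^{-2j}x$. It remains to
use the telescoping sum
\begin{equation}
\label{eqtel}
1-p_m=\sum_{j<m}z^jgz^{*j}. \qedhere
\end{equation}
\end{proof}

\begin{lemma}
\label{lemword}
For $1\le m\le n$ we have
\[
\|(1-p_m)z^n\|\le C\tau^{n-m}
\quad\text{and}\quad
\|\delta((1-p_m)z^n)\|\le CMn\,\tau^{n-m}.
\]
\end{lemma}

\begin{proof}
By a word we mean a product of entries of $u$ and their adjoints. A word of
length $\ell$ has norm at most $1$, and its image under $\delta$ has norm at
most $M\ell$. From \eqref{eqtel} and the identity
$z^{*j}z^j=1-\sum_{s<j}z^{*s}xz^s$ we obtain
\[
(1-p_m)z^n=\sum_{j<m}z^j\Big(gz^{n-j}-\sum_{s<j}gz^{*s}\,xz^{n-j+s}\Big).
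\]
Both $g$ and $x$ are linear combinations of the $y_k^*y_l$, and
$y_k^*y_lz^e=\tau^{ea_l}y_k^*z^ey_l$ with $a_l\ge1$. Substitute this into
$gz^{n-j}$ and into $xz^{n-j+s}$. We find that $(1-p_m)z^n$ is a linear
combination of words of length at most $3n+4$, and that the sum of the
absolute values of the coefficients is at most
\[
C\sum_{j<m}\Big(\tau^{n-j}+\sum_{s\ge0}\tau^{n-j+s}\Big)\le C\tau^{n-m}.
\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{Localization of the commutators}
\label{secloc}

The first inequality of Lemma \ref{lemword} says that $1-p_m$ is small on the
range of $z^n$ when $n-m$ is large. In this section we prove that it is also
small on the range of $\delta(z^n)$. This is where the equivariance of $D$ is
used.

For each dominant $\la$ choose an isometric intertwiner
$\iota:V_{\la+\La}\to V\ot V_\la$, and define contractions
\[
J_k:V_\la\to V_{\la+\La},\qquad J_k\eta=\iota^*(v_k\ot\eta).
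\]
Let $\bar J_k$ be the corresponding operator between the conjugate spaces. We
first show that $x$ is controlled by operators which act on the two tensor
factors of $\overline V_\la\ot V_\la$ separately.

\begin{lemma}
\label{lemlegs}
For $\xi=(\xi_\la)\in\cH$ we have
\[
\|x^{1/2}\xi\|^2\le2\sum_\la\sum_{k\ne0}
\Big(\|(\bar J_k\ot1\ot1)\xi_\la\|^2+\|(1\ot J_k\ot1)\xi_\la\|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $P$ be the projection on $V\ot\cH$ which acts on each $V\ot V_\la$ as
$\iota\iota^*$. Since $y_k\xi=(v_k^*\ot1)u(v_0\ot\xi)$ and $u$ is unitary,
\[
\|x^{1/2}\xi\|^2\le2\sum_{k\ne0}\|(v_k^*\ot1)uP(v_0\ot\xi)\|^2
+2\|(1-P)(v_0\ot\xi)\|^2 .
\]
By \eqref{eqmult}, the component of $(v_k^*\ot1)uP(v_0\ot\xi)$ in
$\cH_{\la+\La}$ is
\[
q^{(\rho,\mu_k)}\Big(\frac{\dq\la}{\dq(\la+\La)}\Big)^{1/2}
(\bar J_k\ot J_0\ot1)\xi_\la .
\]
By \eqref{eqdim} the scalar here is at most $q^{(\rho,\mu_k+\om)}\le1$. This
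takes care of the first term.

For the second term we apply \eqref{eqtrace} to $\iota\iota^*$, and get
\[
\sum_kq^{2(\rho,\mu_k+\om)}J_k^*J_k=\frac{\kappa(\la+\La)}{\kappa(\la)}\ge1 .
\]
Thus $1-J_0^*J_0\le\sum_{k\ne0}J_k^*J_k$. Since
$(v_0^*\ot1)(1-\iota\iota^*)(v_0\ot1)=1-J_0^*J_0$, the lemma follows.
\end{proof}

Next we show that for $k\neq 0$ the operator $J_k$ is small on the image of
$w_n\ot V_\la$ under any intertwiner into a component near the Cartan
component.

\begin{lemma}
\label{lemdir}
Let $\cS'$ be either $\bC$ or $\cS$, and let $\nu=\la+n\La-\beta$ be dominant,
with $\beta\in Q_+$. Let $T:W_n\ot V_\la\ot\cS'\to V_\nu\ot\cS'$ be a bounded
intertwiner. Then for $k\ne0$ we have
\[
\|(J_k\ot1)\,T(w_n\ot1)\|\le C\tau^nq^{-(\La,\beta)}\|T\| .
\]
\end{lemma}

\begin{proof}
Only finitely many irreducible modules occur in $\cS'$. So $R_{V,\cS'}$ and
its inverse have norm at most $C$. Let $\eta\in V_\la\ot\cS'$, and set
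$\eta'=T(w_n\ot\eta)$. By (R2) and the first inequality in \eqref{eqR},
\[
q^{-(\La,\nu)}\|(J_k\ot1)\eta'\|\le C\,\|R_{V,V_\nu\ot\cS'}(v_k\ot\eta')\| .
\]
On the other hand, naturality, (R2) and \eqref{eqscale} give
\[
R_{V,V_\nu\ot\cS'}(v_k\ot\eta')
=q^{-n(\om,\om)}\tau^{na_k}\,
\big(1_V\ot T(w_n\ot1)\big)R_{V,V_\la\ot\cS'}(v_k\ot\eta).
\]
By (R2) and the second inequality in \eqref{eqR} we have
$\|R_{V,V_\la\ot\cS'}\|\le Cq^{-(\La,\la)}$. To finish, note that $a_k\ge1$
and that
\[
(\La,\nu)-(\La,\la)-n(\om,\om)=-(\La,\beta). \qedhere
\]
\end{proof}

This estimate is useful only for small $\beta$. The other components will be
handled by the next lemma. Fix $n\geq 1$. For $\beta\in Q_+$ let $P_\beta$ act
on each $W_n\ot V_\la$ as the projection onto the isotypic component with
highest weight $\la+n\La-\beta$, and as $0$ if there is no such component.
For real $t$ set $P_{>t}=\sum_{|\beta|>t}P_\beta$. We also view these as
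operators on $W_n\ot\cH$.

\begin{lemma}
\label{lemtail}
For every invariant operator $c$ on $W_n\ot\cH$ and every $t\ge0$ we have
\[
\|P_{>t}\,c\,(w_n\ot1)\|\le Cq^{t/2}\|c\| .
\]
\end{lemma}

\begin{proof}
Let $\la$ be any dominant integral weight, and let $\nu=\la+n\La-\beta$. By
\eqref{eqdim},
\[
\frac{\dq\nu}{\dq\la}\le\kappa_\infty\,q^{-2n(\rho,\om)}q^{2|\beta|}.
\]
Apply \eqref{eqtrace} to $P_\beta$ on $W_n\ot V_\la$, and keep only the term
which belongs to $w_n$. This term carries the factor $q^{-2n(\rho,\om)}$. So
for $\eta\in V_\la$ we get
\[
\|P_\beta(w_n\ot\eta)\|^2\le\kappa_\infty\,\kp(\beta)\,q^{2|\beta|}\|\eta\|^2 .
\]
Since $\sum_\beta\kp(\beta)q^{|\beta|}$ is finite, for all real $t$ we have
\begin{equation}
\label{eqtail}
\|P_{>t}(w_n\ot\eta)\|\le Cq^{t/2}\|\eta\| .
\end{equation}

The operator $c_\la$ need not commute with $P_{>t}$, so we compare $P_{>t}$
with a projection that it does commute with. Let $s$ be the maximum of
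$|(\rho,\mu)|$ over the weights $\mu$ of $\cS$. Let $Q$ be the projection of
$W_n\ot V_\la\ot\cS$ onto the sum of the isotypic components whose highest
weights $\nu'$ satisfy
\[
(\rho,\nu')<(\rho,\la+n\La)-t+s .
\]
Then $Q$ commutes with $c_\la$. Also $P_{>t}\le Q$, since the highest weights
in $V_\nu\ot\cS$ differ from $\nu$ by weights of $\cS$.

Now decompose $V_\la\ot\cS$ into irreducible modules $V_{\la'}$. Each of them
satisfies $(\rho,\la')\ge(\rho,\la)-s$. So on $W_n\ot V_{\la'}$ the projection
$Q$ is dominated by $P_{>t-2s}$. By \eqref{eqtail}, applied to each $\la'$, we
get $\|Q(w_n\ot1)\|\le Cq^{t/2}$. Finally,
$P_{>t}\,c_\la(w_n\ot1)=P_{>t}\,c_\la Q(w_n\ot1)$.
\end{proof}

We can now prove the key estimate.

\begin{proposition}
\label{prokey}
There is a constant $\theta$ with $\tau\le\theta<1$, depending on the same
data as $C$, such that for $1\le m\le n$ we have
\[
\|(1-p_m)\,\delta(z^n)\|\le CMn\,\theta^{n-m}.
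\]
\end{proposition}

\begin{proof}
Write $U=u^{W_n}$ and $c=U^*\delta(U)$. By Lemma \ref{lemcoc}, $c$ is
invariant. The matrix $U$ is the restriction to $W_n$ of
$u^{V^{\ot n}}$, which is a product of $n$ unitary copies of $u$. So the
Leibniz rule gives $\|c\|\le nM$. We have
\[
\delta(z^n)=(w_n^*\ot1)\,U\,c\,(w_n\ot1).
\]
Let $Z_\beta$ and $Z_{>t}$ be the operators obtained by inserting $P_\beta$
and $P_{>t}$, respectively, between $U$ and $c$ in this formula. By Lemma
\ref{lemtail},
\begin{equation}
\label{eqZtail}
\|Z_{>t}\|\le Cq^{t/2}\|c\| .
\end{equation}

By \eqref{eqmult}, $Z_\beta$ maps $\cH_\la$ into $\cH_\nu$, where
$\nu=\la+n\La-\beta$. On $\cH_\la$ it is given by
\[
q^{-n(\rho,\om)}\Big(\frac{\dq\la}{\dq\nu}\Big)^{1/2}
\sum_T\overline{T^*(w_n\ot1)}\ \ot\ (T^*\ot1)\,c_\la\,(w_n\ot1),
\]
where the sum is over at most $\kp(\beta)$ isometric intertwiners
$T:V_\nu\to W_n\ot V_\la$. By \eqref{eqdim} the scalar in front is at most
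$\kappa_\infty^{1/2}q^{-|\beta|}$.

In each term the first tensor factor has norm at most $1$, and the second has
norm at most $\|c\|$. Lemma \ref{lemdir} applies to the first factor with the
intertwiner $T^*$ and $\cS'=\bC$. It applies to the second with the
intertwiner $(T^*\ot1)c_\la$ and $\cS'=\cS$. For fixed $\beta$, different
$\la$'s give different $\nu$'s. So Lemma \ref{lemlegs} yields
\[
\|x^{1/2}Z_\beta\|\le C\,\kp(\beta)\,q^{-|\beta|-(\La,\beta)}\,\tau^n\|c\| .
\]
Summing over $|\beta|\le t$, we see that there is a constant $C_1>0$ such
that
\[
\|x^{1/2}(\delta(z^n)-Z_{>t})\|\le Ce^{C_1t}\tau^n\|c\| .
\]

By Lemma \ref{lemdom} we have $(1-p_m)^2\le1-p_m\le C\tau^{-2m}x$. Together
with \eqref{eqZtail}, this gives
\[
\|(1-p_m)\delta(z^n)\|\le C\big(e^{C_1t}\tau^{n-m}+q^{t/2}\big)\,nM
\]
for every $t\ge0$. Choose $\gamma>0$ with $e^{C_1\gamma}\tau<1$, take
$t=\gamma(n-m)$, and set
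$\theta=\max(e^{C_1\gamma}\tau,\,q^{\gamma/2})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{The main theorem: divergence of truncations}
\label{secmain}

We use the Cotlar-Stein lemma in the following form; see section VII.2 of
\cite{St}. Suppose that $X_1,\dots,X_N$ are bounded operators and that
$\|X_m^*X_n\|$ and $\|X_mX_n^*\|$ are at most $f(m-n)^2$ for a non-negative
function $f$ on the integers. Then $\|\sum_mX_m\|\le\sum_jf(j)$.

\begin{theorem}
\label{main}
Let $G$ be a non-trivial compact connected semisimple Lie group, let
$0<q<1$, and let $D$ be a bi-equivariant Dirac operator of bounded spin on
$G_q$. With notation as above, for all $N$ and all scalars $t_1,\dots,t_N$ we
have
\begin{equation}
\label{eqmain}
L\Big(\sum_{m=1}^N\frac{t_m}{m}\,p_m\Big)\le CM\max_m|t_m| .
\end{equation}
Consequently:
\begin{enumerate}
\item There is a constant $c_0>0$ such that
$d_{\cA_n}(\ep,\hr)\ge c_0\log n$ for all large $n$. In particular
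$d_{\cA_c}(\ep,\hr)=\infty$.
\item The set \eqref{eqball} is not totally bounded. This remains true if
$D$ is replaced by $D+B$, for any bounded self-adjoint operator $B$ on
$\cH$.
\end{enumerate}
So neither $D$ nor $D+B$ gives a Lip-norm on any domain containing $\cA_c$.
\end{theorem}

\begin{proof}
Set $\Theta_m=\delta(p_m)$. This operator is skew-adjoint, and
$\|\Theta_m\|\le2Mm$. Let $1\le m\le n$. The Leibniz rule gives
\begin{align*}
(1-p_m)\Theta_n&=(1-p_m)\delta(z^n)z^{*n}+(1-p_m)z^n\delta(z^{*n}),\\
\Theta_mz^n&=(1-p_m)\delta(z^n)-\delta((1-p_m)z^n).
\end{align*}
So by Proposition \ref{prokey} and Lemma \ref{lemword},
\begin{equation}
\label{eqtwo}
\|(1-p_m)\Theta_n\|\le CMn\,\theta^{n-m},\qquad
\|\Theta_mz^n\|\le CMn\,\theta^{n-m}.
\end{equation}
Let $l$ be the integer part of $(m+n)/2$, and write
\[
\Theta_m\Theta_n=(\Theta_mz^l)\,z^{*l}\Theta_n+\Theta_m\,(1-p_l)\Theta_n .
\]
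Apply \eqref{eqtwo} to the pairs $m\le l$ and $l\le n$. Since
$l\le m(1+n-m)$, we obtain
\[
\|\Theta_m\Theta_n\|
\le CM^2\big(ln\,\theta^{l-m}+mn\,\theta^{n-l}\big)
\le CM^2\,mn\,(1+n-m)\,\theta^{(n-m)/2}.
\]
Taking adjoints gives the same bound for $\Theta_n\Theta_m$. Thus the
Cotlar-Stein lemma applies to $X_m=t_m\Theta_m/m$, with a summable function
$f$. This proves \eqref{eqmain}.

For (1), set $b_N=\sum_{m\le N}p_m/m$. By \eqref{eqmain} and
\eqref{eqvalues},
\begin{equation}
\label{eqbN}
L(b_N)\le CM,\qquad\ep(b_N)\ge\log N,\qquad0\le\hr(b_N)\le C .
\end{equation}
If $z\in\cA_{n_0}$ then $b_N\in\cA_{2n_0N}$, and (1) follows.

For (2), set $b_N'=b_{2N}-b_N$. Then $0\le b_N'\le1$ and $L(b_N')\le CM$,
while $\ep(b_N')\ge1/2$ and $\hr(b_N')\to0$. A norm limit $b$ of a subsequence
would be positive, with $\hr(b)=0$ and $\ep(b)\ge1/2$. This is impossible
because $\hr$ is faithful. So the $b_N'$ do not form a totally bounded set.
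Finally, $\|[D+B,b_N']\|\le CM+2\|B\|$.
\end{proof}

The diameters of two compact quantum metric spaces differ by at most twice
their quantum Gromov-Hausdorff distance. So part (1) shows that no
subsequence of the Fourier truncations $(\cA_n,L)$ converges to any compact
quantum metric space. This should be compared with theorem 6.1 of \cite{R3}.
The spectral truncations of Connes and van Suijlekom \cite{CvS} behave in the
same way.

\begin{corollary}
\label{corspec}
Assume in addition that $\cS$ is finite-dimensional and that $D$ has compact
resolvent. Let $Q_t$ be the spectral projection of $D$ for $[-t,t]$. Equip
the operator system $Q_t\cA Q_t$ with the seminorm
$X\mapsto\|[Q_tDQ_t,X]\|$. Then there is a constant $c_0>0$ such that, for
all large $t$, the state space of $Q_t\cA Q_t$ has diameter at least
$c_0\log t$.
\end{corollary}

\begin{proof}
Let $N$ be the integer part of $(t-\|D_0\|)/M$. The component for $\la=0$ of
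the operator $(u^{W_N})^*\delta(u^{W_N})$ is $D_{N\La}-1\ot D_0$. So
$\|D_{N\La}\|\le\|D_0\|+NM\le t$. Hence for any unit vector $s\in\cS$ the
vectors $1\ot s$ and $z^N\ot s$ lie in the range of $Q_t$. On $\cA$ they
define the states $\hr$ and
\begin{equation}
\label{eqphi}
\varphi_N(a)=\hr(z^{*N}az^N)/\hr(z^{*N}z^N).
\end{equation}
By Lemma \ref{lemword} and \eqref{eqvalues} we have
$\varphi_N(1-p_m)\le C\tau^{N-m}$ for $m\le N$. Thus
$\varphi_N(b_N)\ge\log N-C$. Since
$[Q_tDQ_t,Q_tb_NQ_t]=Q_t\delta(b_N)Q_t$, the corollary follows from
\eqref{eqbN}.
\end{proof}

%%%%%%%%%%%%%%%%%%%

\section{Examples}
\label{secex}

\begin{example}
\label{exNT}
Let $G$ be simply connected, and let $\cS$ be an irreducible module for the
Clifford algebra of its Lie algebra. The Dirac operator of $G$ is given by an
invariant operator on each $V_\la\ot\cS$. Neshveyev and Tuset
\cite{NT1,NT2} conjugate these operators by a unitary Drinfeld twist. This
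turns them into intertwiners for $G_q$, so that condition (1) of Definition
\ref{defdirac} holds. Their main theorem is that the resulting operator has
bounded commutators with $\cA_c$, which is condition (2).

So Theorem \ref{main} and Corollary \ref{corspec} apply: for every $q<1$ the
Neshveyev-Tuset spectral triple has infinite diameter, and its Fourier and
spectral truncations diverge. This includes the spectral triple of
\cite{DLSSV} on $SU_q(2)$. By part (2) of the theorem, no inner fluctuation of
these operators gives a Lip-norm either.
\end{example}

\begin{example}
\label{exlength}
Take $\cS=\bC$. Let $D_\la$ be the least $n$ for which the coefficients of
$V_\la$ lie in $\cA_n$. This is the analogue for $G_q$ of Connes' word-length
operator \cite{Cn}. Tensoring with a fixed module changes the length by a
bounded amount, so $D$ has bounded commutators with $\cA_c$. By Theorem
\ref{main} it does not give a Lip-norm, whichever generating module is used.
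Yet the dimension of $\cA_n$ grows only polynomially. For finitely generated
groups, polynomial growth does imply that the word length gives a Lip-norm,
by the theorem of Christ and Rieffel \cite{ChR}. So that theorem does not
extend to compact quantum groups if growth is measured by $\dim\cA_n$.
\end{example}

\begin{example}
\label{exflag}
Let $\Sigma$ be a proper subset of the simple roots. The corresponding quantum
flag manifold consists of the elements of $\cA$ which are invariant, under
right translation, for all the $K_j$ and for the $E_j$ and $F_j$ with
$\alpha_j\in\Sigma$. Choose $\alpha_i\notin\Sigma$ in Section \ref{sectest}.
Then $w_m$ spans a one-dimensional module for these generators, and so each
$p_m$ belongs to the flag manifold. Thus the restriction of $L$ to any
non-trivial quantum flag manifold already has infinite diameter. There is no
conflict with \cite{AK,MK}, whose operators are defined only on the flag
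manifold.
\end{example}

\begin{example}
\label{exsharp}
Let $G=SU(2)$, let $(\alpha_1,\alpha_1)=2$, and let $\om$ be the fundamental
weight. Take $\cS=V$. The operator of Example \ref{exNT} acts on the two
components of $V_{k\om}\ot\cS$, for $k\geq 1$, with eigenvalues which differ
by $2k+2$, up to an overall normalization. Let $\cA_n$ be the span of the
coefficients of the $V_{k\om}$ with $k\le n$. Let $\ep_T$ be the state given
by Haar measure on the maximal torus $T$. The $p_m$ are invariant under left
and right translation by $T$, so $\ep_T(p_m)=1$. The following proposition
shows that our way of separating states cannot be improved here.

\begin{proposition}
For this operator, $d_{\cA_n}(\ep_T,\hr)$ lies between two positive multiples
of $\log n$ for all large $n$.
\end{proposition}

\begin{proof}
The lower bound follows from \eqref{eqbN}. For the upper bound, let
$a\in\cA_n$ with $L(a)\le1$ and $\hr(a)=0$. Translations by $T$ are
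implemented by unitaries which commute with $D$, and they fix $\ep_T$ and
$\hr$. After averaging over them we may assume that $a$ is a polynomial in
$x$ of degree at most $n$. Then $\ep_T(a)=\ep(a)$ is its constant term.

Let $\varphi_k$ be the vector state of $z^k$, as in \eqref{eqphi}, so that
$\varphi_0=\hr$. For $k\ge1$ let $\psi_k$ be the vector state of
$z^{k-1}u_{01}$. If $\xi$ is one of these vectors then its vector state is a
multiple of $\hr(\,\cdot\,\xi\xi^*)$, by the modular property of $\hr$. Since
$zz^*+u_{01}u_{01}^*=1$, it follows that $\varphi_{k-1}$ is a convex
combination of $\varphi_k$ and $\psi_k$.

Let $e_0,e_1$ be unit vectors of the two lowest weights in $V_{k\om}$. The
states $\varphi_k$ and $\psi_k$ belong to $\bar e_0\ot e_0$ and
$\bar e_0\ot e_1$. The vectors $\bar e_0\ot e_0\ot v_1$ and
$\bar e_0\ot e_1\ot v_0$ span a $D$-invariant plane. The compression of $a$
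to this plane is diagonal, with entries $\varphi_k(a)$ and $\psi_k(a)$. One
eigenvector of $D$ in it is $\bar e_0\ot E_1(e_0\ot v_0)$. By \eqref{eqcop}
the ratio of its two coordinates has modulus
$q\,((1-q^{2k})/(1-q^2))^{1/2}$, which is bounded above and below uniformly
in $k$. So the off-diagonal entry of $D$ has modulus at least $k/C$. Hence
$|\varphi_k(a)-\psi_k(a)|\le C/k$, and therefore
\[
|\varphi_k(a)|\le C\log(n+1)\qquad(0\le k\le n).
\]

Write $(t;q^2)_j=\prod_{s<j}(1-q^{2s}t)$. We have
$z^{*k}x^jz^k=q^{2kj}x^j(x;q^2)_k$, and
$\hr(f(x))=(1-q^2)\sum_{s\ge0}q^{2s}f(q^{2s+2})$. So the $q$-beta integral
gives
\[
\varphi_k(x^j)=\frac{(q^2t)^j\,(q^2;q^2)_j}{(q^4t;q^2)_j},\qquad t=q^{2k}.
\]
Thus $\varphi_k(a)=\Phi(t)/(q^4t;q^2)_n$, where $\Phi$ is a polynomial of
degree at most $n$ with $\Phi(0)=\ep(a)$. In particular
$|\Phi(q^{2k})|\le|\varphi_k(a)|$. Lagrange interpolation at the points
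$1,q^2,\dots,q^{2n}$ now gives
\[
|\ep(a)|\le(q^2;q^2)_\infty^{-2}\sum_{k=0}^nq^{(n-k)(n-k+1)}\,|\Phi(q^{2k})|
\le C\log(n+1). \qedhere
\]
\end{proof}
\end{example}

We have not proved an upper bound of this kind in higher rank.

\begin{question}
For the Neshveyev-Tuset operator on an arbitrary $G_q$, is the diameter of
the $n$-th Fourier truncation $O(\log n)$?
\end{question}

%%%%%%%%%%%%%%%%%%%

\end{document}
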